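\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Differentials with prescribed singularities]{Differentials with prescribed singularities in positive genus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian differential, $k$-differential, flat surface, residue}

\begin{document}

\begin{abstract}
Gendron and Tahar proved that in genus $g\geq2$, and in genus one if $k\neq2$, every expected tuple of $k$-residues occurs in every primitive stratum of $k$-differentials with poles. We give a short, self-contained proof for all $k$ at once (Theorem~\ref{thm:main}). A differential with a single zero is glued from one convex polygon or one slit. That zero is then split by perturbing a closed smooth $1$-form. No smoothing of nodal curves and no classification in genus zero is needed. The same tools, together with a trace argument, give their results on quadratic differentials in genus one (Theorem~\ref{thm:quad}) and on strata of finite area (Theorem~\ref{thm:finite}).
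\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{$k$-differential}, or \emph{pluridifferential}, on a compact Riemann surface $X$ of genus $g$ is a nonzero meromorphic section of $K_X^{\otimes k}$. Up to a change of coordinate, its germ at a point is determined by its order and by a complex number, the $k$-residue \cite{Str,BCGGM19}. The orders add up to $k(2g-2)$, and for $k=1$ the residues add up to zero.

Classical existence results control only part of these data. The theorem of Mittag-Leffler prescribes the poles and residues of an abelian differential but leaves its zeros free. Masur and Smillie \cite{MS} prescribe all the orders, for $k\leq 2$ and finite area, where no residue appears. Gendron and Tahar \cite{GT17} took up the full question.

\begin{center}
\emph{Which lists of orders and residues belong to a primitive $k$-differential?}
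\end{center}

Their main theorem says that in genus at least two, if there is a pole, only the obvious conditions are needed. The aim of this article is to prove it by elementary means.

\subsection{Definitions}
Fix $k\geq1$ and a partition
\[
\mu=(a_1,\dots,a_n;-b_1,\dots,-b_p)
\]
of $k(2g-2)$, where $a_j>-k$, $a_j\neq0$ and $b_j\geq k$. The points of order $a_j$ are called \emph{zeros} and those of order $-b_j$ are called \emph{poles}. A $k$-differential is \emph{primitive} if it is not a power of a $k'$-differential with $k'<k$. The primitive $k$-differentials of type $\mu$ form the stratum $\Omega^k\mathcal{M}_g(\mu)$.

Near a pole whose order is divisible by $k$, a $k$-differential has a single-valued $k$th root $\omega$, and its \emph{residue} is $(\oint\omega)^k$. At the other poles the residue is $0$ by convention. The \emph{residual space} $\mathcal{R}^k(\mu)$ is the set of $(R_1,\dots,R_p)\in\CC^p$ such that
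\[
R_j=0\ \text{ if } k\nmid b_j,\qquad R_j\neq0\ \text{ if } b_j=k,\qquad \textstyle\sum_j R_j=0\ \text{ if } k=1.
\]
Taking residues defines the \emph{residual map} $\Omega^k\mathcal{M}_g(\mu)\to\mathcal{R}^k(\mu)$. Its image is invariant under multiplication by $\CC^*$.

\subsection{Genus at least one}
The main theorem is Théorème~1.1 of \cite{GT17}. We state it together with the case $k\neq2$ of Théorème~1.2, which has the same proof.

\begin{thm}\label{thm:main}
Let $p\geq1$. If $g\geq2$, or if $g=1$ and $k\neq2$, then the residual map $\Omega^k\mathcal{M}_g(\mu)\to\mathcal{R}^k(\mu)$ is surjective.
\end{thm}

We also prove the rest of Théorème~1.2.

\begin{thm}\label{thm:quad}
Let $g=1$, $k=2$ and $p\geq1$. The residual map is surjective except in the following cases, where $N\geq1$.
\begin{itemize}
\item[i)] For $\mu=(4N;(-4^N))$ and $\mu=(2N-1,2N+1;(-4^N))$, it misses exactly $(0,\dots,0)$.
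\item[ii)] For $\mu=(4N;(-2^{2N}))$ and $\mu=(2N-1,2N+1;(-2^{2N}))$, it misses exactly $\CC^*\cdot(1,\dots,1)$.
\end{itemize}
\end{thm}

The strata without poles are the subject of Théorème~1.4, which is due to \cite{MS} for $k\leq2$.

\begin{thm}\label{thm:finite}
Let $g\geq1$ and $p=0$. The stratum $\Omega^k\mathcal{M}_g(\mu)$ is empty exactly when
\begin{itemize}
\item[i)] $g=1$ and $\mu=(1,-1)$; or
\item[ii)] $g=1$, $\mu=\emptyset$ and $k\geq2$; or
\item[iii)] $g=2$, $k=2$ and $\mu=(4)$ or $\mu=(1,3)$.
\end{itemize}
\end{thm}

\subsection{Earlier work}
The paper \cite{GT17} was later divided into \cite{GT21}, \cite{GTq} and \cite{GT25}, for $k=1$, $k=2$ and $k\geq3$. These papers also study genus zero and the connected components of the strata, which are not considered here.

The proof of Theorem~\ref{thm:main} in \cite{GT17} builds examples in genus zero and one, with separate constructions for the different kinds of poles. It then raises the genus and splits zeros by smoothing twisted differentials on nodal curves. This uses the main theorems of \cite{BCGGM18,BCGGM19}, in a refined form that keeps the residues fixed. The later papers follow the same plan. The obstructions of Theorem~\ref{thm:quad} are obtained in \cite{GT17} by enumerating incidence graphs.

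Much of our flat geometry comes from \cite{GT17}. This includes the plan of starting with one zero, the convex polygon of residues, the crosswise gluing of four sides, and the insertion of residueless poles along a saddle connection. The slit surfaces of Section~\ref{sec:proofs} and the chain of cylinders of Lemma~\ref{lem:onezero} are adapted from \cite[\S5]{GT17}. Gluing along slits is classical; see \cite{CFG} for its use in prescribing periods when $k=1$.

The simplification comes from three points.
\begin{itemize}
\item All poles other than the residueless ones of order divisible by $k$ are attached in the same way to one polygon, which already carries the first handles. Genus zero does not intervene, and collinear residues are not a special case in Theorem~\ref{thm:main}.
\item A zero is split, with fixed residues, using only a cut-off function and de Rham's theorem (Proposition~\ref{prop:split}). Earlier forms of this operation are in \cite{KZ,MZ,BCGGM19}. Our correction term is a smooth substitute for the modification differentials of \cite{BCGGM18}. The idea of choosing a closed form first and the geometry afterwards is old: see Calabi \cite{Cal}, and \cite{CHY} for a recent use in splitting singularities of $\ZZ/2$ harmonic forms.
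\item The four families of obstructions in genus one follow from one computation of a trace (Lemma~\ref{lem:trace}). Its last step compares a degree with a ramification index, as in the known genus zero obstructions \cite{Ere,GTq}.
\end{itemize}

\subsection{Organization of this article}
Section~\ref{sec:tools} describes the bricks and the two operations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}, and a reader who wants only that result can stop there. Sections~\ref{sec:quad} and~\ref{sec:finite} prove Theorems~\ref{thm:quad} and~\ref{thm:finite}. We use only textbook facts on surfaces and the standard dictionary recalled in Section~\ref{sec:dict}.

\subsection{Conventions}
We put $\zeta=e^{2\pi\ii/k}$, and $(-b^N)$ stands for $N$ entries equal to $-b$. A \emph{saddle connection} is a straight segment whose interior is embedded and free of singularities, and whose ends are zeros or marked regular points. It is \emph{closed} if its ends coincide.

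\section{Toolbox}\label{sec:tools}

\subsection{Meromorphic pluridifferentials}\label{sec:dict}
We recall the flat description of $k$-differentials; see \cite{Str,Boi,BCGGM19}. Take finitely many polygons, half-infinite strips and infinite sectors in $\CC$. Glue their sides in pairs by maps $z\mapsto\zeta^jz+c$, so as to form a connected oriented surface. Adding one point to each end gives a compact Riemann surface, on which $dz^k$ is a $k$-differential. A vertex of total angle $2\pi(a+k)/k$ has order $a$. An end whose sectors have total angle $2\pi(b-k)/k$ is a pole of order $-b$.

Let $\xi$ be a $k$-differential on $X$, and let $X^*$ be the complement of its singularities. The $k$th roots of $\xi$ form an unramified cover $Y\to X^*$ of degree $k$, the \emph{canonical cover}. It carries a nowhere vanishing holomorphic $1$-form $\omega$ whose $k$th power is the pullback of $\xi$, and a deck transformation $T$ with $T^*\omega=\zeta\omega$. The differential $\xi$ is primitive if and only if $Y$ is connected. This is the case if some loop has rotational holonomy $\zeta^{\pm1}$.

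\subsection{Elementary bricks}
Let $e$ be a segment with vector $r\neq0$, and let $b\geq k$. Erect a half-infinite strip on the left of $e$, and glue a sector of angle $2\pi(b-k)/k$ between its two infinite sides. If $b=k$, glue these sides to each other. We call the result a \emph{cap}. It is a disc bounded by $e$, with the two ends of $e$ identified, and it contains a pole of order $-b$. If $k\mid b$, the gluings are translations and the residue is $r^k$.

Now let $D$ be a flat disc with polygonal boundary. Its interior contains no zero but may contain a pole. Four sides form a \emph{handle} if their vectors, developed along the boundary, are in this order
\[
u,\quad v,\quad -\zeta u,\quad -\zeta^{\pm1}v .
\]
To \emph{close} the handle is to glue the first side to the third and the second to the fourth, reversing the orientation of the boundary. These gluings have linear parts $\zeta$ and $\zeta^{\pm1}$.

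\begin{lem}\label{lem:disc}
Suppose that the boundary of $D$ consists of $h\geq1$ successive handles, with any number of further sides inserted anywhere. Close the handles and glue a cap to each further side. The result is a primitive $k$-differential of genus $h$, in which all the vertices of $D$ are identified to one point.
\end{lem}

\begin{proof}
A cap identifies the two ends of its side, and topologically it has the effect of collapsing that side. What remains is the usual $4h$-gon, with a product of $h$ commutators as boundary word. It has genus $h$ and one vertex. A path along the boundary from the first to the third side of a handle closes up to a loop with holonomy $\zeta^{\pm1}$.
\end{proof}

\subsection{Sum along a slit}
Let $\gamma$ be a saddle connection of a $k$-differential $(X,\xi)$. Let $(M,\alpha)$ be an abelian differential, and let $\sigma\subset M$ be an embedded segment with the same vector as $\gamma$, with distinct ends and no singularity in its interior. Cut along $\gamma$ and $\sigma$, and glue each bank of $\gamma$ to the opposite bank of $\sigma$. We call the result the \emph{sum of $X$ and $M$ along $\gamma$}.

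\begin{lem}\label{lem:sum}
The sum has genus $g(X)+g(M)$. Its poles and residues are those of $\xi$ and $\alpha^k$. Each end of $\sigma$ merges with the corresponding end of $\gamma$, their angles add up, and no other angle changes. If $\xi$ is primitive, so is the sum.
\end{lem}

\begin{proof}
Nothing changes near the poles. Turn around an end of $\gamma$. Where one used to cross $\gamma$, one now makes a full turn around the corresponding end of $\sigma$, and then goes on as before. This proves the claim on angles, whether or not $\gamma$ is closed. In cell decompositions having $\gamma$ and $\sigma$ as edges, two vertices are lost, while the numbers of edges and faces are unchanged. This gives the genus. Finally, a loop crossing $\gamma$ can be rerouted through the connected translation surface $M\setminus\sigma$, which does not change its rotational holonomy.
\end{proof}

The sum contains two copies of $\gamma$, so the operation can be repeated. The following two instances create no zero away from the ends of $\gamma$.
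\begin{itemize}
\item[(T)] If $M$ is a flat torus large enough to contain $\sigma$, the genus increases by one.
\item[(P)] If $M=M_\ell:=(\PP^1,z^{\ell-2}dz)$ with $\ell\geq2$, and $\sigma$ starts at $0$, we add a pole of order $-k\ell$ with residue zero.
\end{itemize}

\subsection{Splitting a zero}
By de Rham's theorem, a compactly supported $2$-form of integral zero on a connected oriented surface has a compactly supported primitive \cite{BT}. We need this with a bound. The argument is standard, compare \cite{Mos}. Forms are smooth and complex valued, and $\|\cdot\|$ is the sup norm for a fixed Riemannian metric.

\begin{lem}\label{lem:derham}
Let $K$ be a compact subset of a connected oriented surface. There are a compact set $K'$ and a constant $C$ such that every $2$-form $\eta$ supported in $K$ with $\int\eta=0$ equals $d\beta$, for some $\beta$ supported in $K'$ with $\|\beta\|\leq C\|\eta\|$.
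\end{lem}

\begin{proof}
Suppose first that $\eta=f\,dx\wedge dy$ is supported in the square $(0,1)^2$. Put $F(y)=\int_0^1f(u,y)\,du$ and fix a bump function $\phi$ on $(0,1)$ of integral $1$. Then
\[
\beta=\Big(\int_0^x\big(f(u,y)-\phi(u)F(y)\big)\,du\Big)dy-\phi(x)\Big(\int_0^yF(v)\,dv\Big)dx
\]
is supported in the square and has the required properties.

In general, cover $K$ by finitely many relatively compact coordinate squares. Take a subordinate partition of unity $(\rho_j)$ and a $2$-form $\nu_j$ of integral $1$ supported in each square. The numbers $c_j=\int\rho_j\eta$ have sum zero, so
\[
\eta=\sum_j(\rho_j\eta-c_j\nu_j)+\sum_jc_j(\nu_j-\nu_1).
\]
The case of the square applies to each term of the first sum. The forms $\nu_j-\nu_1$ do not depend on $\eta$, and they have compactly supported primitives by de Rham's theorem.
\end{proof}

\begin{prop}[Splitting a zero]\label{prop:split}
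Let $(X,\xi)$ be a primitive $k$-differential with a zero $q$ of order $a_1+\dots+a_n$, where $a_j>-k$. There is a primitive $k$-differential of the same genus in which $q$ is replaced by $n$ points of orders $a_1,\dots,a_n$, all other orders and all residues being unchanged.
\end{prop}

\begin{proof}
Choose a coordinate disc $\{|z|<3\}$ centred at $q$ and containing no other singularity. For $0<t<1/(2n)$, the function
\[
h_t(z)=\prod_{j=1}^n\Big(1-\frac{jt}{z}\Big)^{a_j/k},
\]
defined with principal branches, is holomorphic and nonzero on $|z|\geq1/2$. It tends to $1$ there uniformly as $t\to0$. The $k$-differential $h_t^k\xi$ is meromorphic on the disc. It has order $a_j$ at $z=jt$ and no other singularity. We will join it to $\xi$.

Let $X_0=X^*\setminus\{|z|\leq1/2\}$, and let $Y_0$ be its preimage in the canonical cover. Since $\xi$ is primitive, $Y_0$ is connected. Take a smooth function $\chi$ on $X$, equal to $1$ on $\{|z|\leq1\}$ and to $0$ outside $\{|z|\leq2\}$. On $Y_0$ put
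\[
\alpha_t=\big(1+\chi\,(h_t-1)\big)\,\omega,\qquad\text{so that}\qquad d\alpha_t=(h_t-1)\,d\chi\wedge\omega .
\]
The form $d\alpha_t$ is supported in the preimage $K$ of $\{1\leq|z|\leq2\}$, and it tends uniformly to $0$. Moreover
\[
\int_{Y_0}d\alpha_t=0 .
\]
For $k\geq2$, this holds because $T$ preserves the integral and multiplies $d\alpha_t$ by $\zeta\neq1$. For $k=1$, the integral is $\oint_{|z|=2}\omega-\oint_{|z|=1}h_t\omega$, and both forms are holomorphic in the disc.

By Lemma~\ref{lem:derham}, $d\alpha_t=d\beta_t$, where $\beta_t\to0$ uniformly and $\beta_t$ is supported in a fixed compact set $K'\subset Y_0$. We may assume that $K'$ is $T$-invariant and contains $K$. Replacing $\beta_t$ by $\frac1k\sum_{j=0}^{k-1}\zeta^{-j}(T^j)^*\beta_t$, we may also assume that $T^*\beta_t=\zeta\beta_t$.

The form $\omega_t=\alpha_t-\beta_t$ is closed and satisfies $T^*\omega_t=\zeta\omega_t$. On $K'$ it tends uniformly to $\omega$. Off $K'$ it is locally equal to $\omega$ or to $h_t\omega$. Hence, for small $t$, we have $\ii\,\omega_t\wedge\overline{\omega_t}>0$ on all of $Y_0$. The local primitives of $\omega_t$ are then orientation-preserving local diffeomorphisms to $\CC$. They form an atlas on $X_0$ with transition maps $w\mapsto\zeta^jw+c$. This atlas defines a complex structure for which $\omega_t^k$ is a holomorphic $k$-differential without zeros.

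Outside a compact subset of $X_0$, the new complex structure agrees with the old one, so it extends to $X$. Near the circle $|z|=1/2$ we have $\omega_t^k=h_t^k\xi$, and we extend $\omega_t^k$ over the disc by this formula. Near the other singularities we have $\omega_t^k=\xi$, so their orders and residues are unchanged. The new differential is primitive, because its canonical cover over $X_0$ is the connected surface $Y_0$.
\end{proof}

\section{Pluridifferentials in genus at least one}\label{sec:proofs}

\subsection{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(R_1,\dots,R_p)\in\mathcal{R}^k(\mu)$. By Proposition~\ref{prop:split}, it suffices to realize these poles and residues by a primitive differential of genus $g$ with a single zero. The order of that zero is then automatically $\sum a_j$.

Call a pole \emph{trivial} if $k\mid b_j$ and $R_j=0$. Its order is then $-k\ell$ with $\ell\geq2$. Given a surface with a single vertex, operations (P) and (T) along a closed saddle connection add any trivial poles and raise the genus at will. So it is enough to apply Lemma~\ref{lem:disc} to a disc with one handle, or two handles if $k=2$, in such a way as to obtain all the nontrivial poles and possibly one of the trivial ones.

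Let the nontrivial poles be the first $m$. For $j\leq m$, let $r_j$ be a $k$th root of $R_j$ if $k\mid b_j$, and let $r_j=1$ otherwise. Put $S=r_1+\dots+r_m$.

\smallskip
\emph{First case: $m\geq1$ or $k=1$.} If $k=1$, then $S=0$. If $k\geq2$, we may assume $S\neq0$, after replacing $r_1$ by $\zeta r_1$ if necessary. To $r_1,\dots,r_m$ we add the following vectors:
\[
\begin{array}{lll}
k=1: & \ii,\ 1,\ -\ii,\ -1; & \\[3pt]
k=2: & x,\ x,\ x,\ x,\ y,\ y,\ y,\ y, & \text{where } x=-\frac{1+\ii}{8}S,\ \ y=-\frac{1-\ii}{8}S;\\[3pt]
k\geq3: & x,\ x,\ -\zeta x,\ -\zeta x, & \text{where } x=\frac{S}{2\zeta-2}.
\end{array}
\]
The whole family consists of nonzero vectors, has sum zero and spans the real plane. Placed end to end by decreasing argument, these vectors therefore run clockwise around a convex polygon $D$ with nonempty interior (Figure~\ref{fig:polygon}). The added sides appear in the cyclic order listed. They form one handle, or two if $k=2$. We close the handles and glue to the side $r_j$ a cap with a pole of order $-b_j$. This pole has residue $R_j$, as required.

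\smallskip
\emph{Second case: $m=0$ and $k\geq2$.} Write $b_1=k\ell$. The surface $M_\ell$ is a cover of the plane, branched at most over its vertex $0$. If $k\geq3$, we slit it from $0$ along a broken line with vectors $1,\zeta$. If $k=2$, we slit it from $0$ along four unit horizontal segments. The result is a disc $D$ containing a pole of order $-b_1$ with residue zero. Its boundary reads
\[
1,\ \zeta,\ -\zeta,\ -1\quad(k\geq3),\qquad\qquad 1,\ 1,\ 1,\ 1,\ -1,\ -1,\ -1,\ -1\quad(k=2).
\]
This is one handle if $k\geq3$, and two if $k=2$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.85]
\coordinate (a) at (0,0);
\coordinate (b) at (.6,1.2);
\coordinate (c) at (2.8,1.5);
\coordinate (d) at (4,0);
\coordinate (e) at (3,-1);
\coordinate (f) at (2,-2);
\coordinate (g) at (1,-1);
\filldraw[fill=black!10] (a)--(b)--(c)--(d)--(e)--(f)--(g)--cycle;
\path (a)--node[above left]{$r_1$}(b);
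\path (b)--node[above]{$r_2$}(c);
\path (c)--node[above right]{$r_3$}(d);
\path (d)--node[below right]{$A$}(e);
\path (e)--node[below right]{$B$}(f);
\path (f)--node[below left]{$A$}(g);
\path (g)--node[below left]{$B$}(a);
\foreach \p in {a,b} \draw[dashed] (\p)--++(-1.1,.55);
\foreach \p in {b,c} \draw[dashed] (\p)--++(-.15,1.1);
\foreach \p in {c,d} \draw[dashed] (\p)--++(1,.8);
\foreach \p in {a,b,c,d,e,f,g} \fill (\p) circle (2pt);
\node at (2,0) {$D$};
\end{tikzpicture}
\caption{The polygon for $k=4$ and $m=3$. The dashed half-strips belong to the caps. Sides with the same letter are glued by a quarter turn.}\label{fig:polygon}
\end{figure}

\subsection{Quadratic differentials in genus one}\label{sec:quad}
In this section $k=2$. We call the orders and residues of the poles \emph{exceptional} if there are $N$ poles, all of order $-4$ with residue zero, or $2N$ poles, all of order $-2$ with the same residue. In genus one, the orders of the zeros then add up to $4N$. Theorem~\ref{thm:quad} follows from the next three lemmas and Proposition~\ref{prop:split}.

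\begin{lem}\label{lem:onezero}
Poles and residues that are not exceptional are realized by a primitive quadratic differential of genus one with a single zero.
\end{lem}

\begin{proof}
If the nonzero residues do not all lie on one ray from the origin, their square roots span the plane. We then argue as in the first case above, with the single handle $x,x,x,x$, where $x=-S/4$.

Otherwise we may assume that all $R_j\geq0$. Put $r_j=\sqrt{R_j}$ if $b_j$ is even, and $r_j=1$ if $b_j$ is odd. We use half-infinite cylinders whose boundary is divided into segments. Inserting $b-2$ half-planes along vertical rays issued from division points turns such a cylinder into a disc with a pole of order $-b$. Each half-plane reverses the direction of the developed boundary. For even $b$, the residue is the square of the resulting signed sum of lengths.

\smallskip
\emph{Some pole has order less than $-2$.} Let $b_1\geq3$ be the largest $b_j$, and put $L=\sum_j r_j$. If $L>0$, take as boundary four segments of length $L/4$, followed by segments of the nonzero lengths among $r_2,\dots,r_p$. Insert one half-plane just before the first segment and $b_1-3$ just after the fourth. The first four segments form a handle. If $b_1$ is even, the residue is $(L-r_2-\dots-r_p)^2=R_1$.

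If $L=0$, all the poles are trivial, and $b_1\geq6$ since they are not exceptional. Take four unit segments, and insert $1$, $1$, $1$ and $b_1-5$ half-planes at the four division points. The boundary reads $1,-1,1,-1$. It is a handle, and the residue is zero.

In both situations, Lemma~\ref{lem:disc} and operation (P) give the required differential.

\smallskip
\emph{All poles have order $-2$.} Order them so that $r_1\leq\dots\leq r_p$, and suppose first that $p$ is odd. Put $x_0=r_1/3$ and $x_j=r_j-x_{j-1}$. Since $x_{j+1}-x_{j-1}=r_{j+1}-r_j\geq0$, all the $x_j$ are positive and $x_p\geq x_1>x_0$. Put $y=(x_p-x_0)/2$. For $j<p$, take a half-cylinder bounded by two segments $x_{j-1},x_j$. Take a last one bounded by $x_0,y,x_{p-1},y$. The circumferences are $r_1,\dots,r_p$. Glue the segments with the same name. The first $p-1$ half-cylinders form a chain of bigons joining the first and third sides of the last one. So we obtain a torus with one vertex. It is primitive, because the sides $y$ are glued by a half-turn.

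If $p$ is even, then $r_1<r_p$. We carry out the same construction for the $p-1$ numbers $r_2,\dots,r_{p-1},r_p-r_1$, put in increasing order, with one change. At a division point of the half-cylinder of circumference $r_p-r_1$, we insert a further segment of length $r_1$ and glue a cap with a double pole to it. As in Lemma~\ref{lem:disc}, this changes neither the genus, nor the number of vertices, nor the half-turn.
\end{proof}

The next lemma gives the existence statements for exceptional poles. We include the torus for use in Section~\ref{sec:finite}.

\begin{lem}\label{lem:twozeros}
Let $M$ be the plane $\CC$, the cylinder $\CC/\ZZ$ or the torus $\CC/(\ZZ+4\ii\ZZ)$. Let $(a_1,\dots,a_n)$ be a partition of $4N$ into nonzero integers $a_j\geq-1$, other than $(4N)$ and $(2N-1,2N+1)$. There is a primitive quadratic differential with zeros of orders $a_j$, whose poles and residues are those of $N$ copies of $(M,dz^2)$.
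\end{lem}

The sum of the orders shows that the genus is $1$ for the plane and the cylinder, and $N+1$ for the torus.

\begin{proof}
Slit $M$ along a vertical segment of length $3$, and divide each bank into three unit segments. Let $v_0,\dots,v_5$ be the vertices in cyclic order, where $v_0$ and $v_3$ are the tips of the slit. The tips have angle $2\pi$, and the other vertices have angle $\pi$. Starting from $v_0$, label the segments by one of the words
\[
ABA\,CBC\qquad\text{or}\qquad BAA\,CBC,
\]
and glue equal letters, reversing the orientation of the boundary. The sides $C$ are glued by a half-turn, so the result is primitive.

The first word identifies the vertices into the classes $\{v_0,v_3\}$ and $\{v_1,v_2,v_4,v_5\}$, which are zeros of orders $(2,2)$. The second gives $\{v_2\}$ and $\{v_0,v_1,v_3,v_4,v_5\}$, of orders $(-1,5)$. In both cases $A$ joins the two zeros, and $B$ joins the second zero to itself. Both are vertical, so they have embedded copies in $M$. A sum with $M$ adds $(2,2)$ to the orders if it is made along $A$, and $(0,4)$ if it is made along $B$. After $N-1$ sums, the first zero can have any order in
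\[
\{2,4,\dots,2N\}\cup\{-1,1,\dots,2N-3\}.
\]
This settles the case $n=2$.

Let $n\geq3$, and let $a_1$ be the smallest order, so that $a_1\leq4N/3$. If $a_1\neq2N-1$, we split the second zero of a differential with zeros $(a_1,4N-a_1)$. If $a_1=2N-1$, then $N=1$ and the partition is $(1,1,2)$ or $(1,1,1,1)$. Both are obtained by splitting from $(2,2)$.
\end{proof}

\begin{lem}\label{lem:trace}
A primitive quadratic differential of genus one with exceptional poles and residues cannot have zeros of orders $(2N-1,2N+1)$ or $(4N)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:split}, it suffices to exclude $(2N-1,2N+1)$. Suppose that such a differential $(X,\xi)$ exists. Its compactified canonical cover $\widehat X\to X$ is branched exactly over the two zeros, so it has genus two. At the ramification points $q_1$ and $q_2$, the form $\omega$ vanishes to orders $2N$ and $2N+2$.

The pullback of a nonzero holomorphic $1$-form on $X$ has divisor $q_1+q_2$. This divisor is therefore canonical, hence a fibre of the hyperelliptic map $\varphi\colon\widehat X\to\PP^1$, say the fibre over $0$. Let $\theta$ be the trace of $\omega$ under $\varphi$, that is, the sum of its pullbacks by the two local inverses of $\varphi$. It is a rational $1$-form, and it vanishes to order exactly $2N$ at $0$.

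Suppose that $\xi$ has $N$ poles of order $-4$ with residue zero. Then $\omega$ has $2N$ poles, and near each of them it is the differential of a function with a simple pole. The trace commutes with $d$ and does not increase the order of a pole of a function. So $\theta=dF$, where $F$ is a rational function with at most $2N$ poles, all simple.

Suppose instead that $\xi$ has $2N$ double poles with equal residues. After scaling, $\omega$ has $2N$ simple poles with ordinary residue $1$ and $2N$ with ordinary residue $-1$. The poles of $\theta$ are simple, and its residue at a point is the sum of the residues of $\omega$ above that point. So $\theta=dF/F$, where $F$ is a rational function of degree at most $2N$.

In both cases $F$ is nonconstant of degree at most $2N$, while $F-F(0)$ vanishes to order $2N+1$ at $0$. This is impossible.
\end{proof}

\subsection{Pluridifferentials of finite area}\label{sec:finite}

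\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $g\geq2$ and $(k,g)\neq(2,2)$. We apply Lemma~\ref{lem:disc} to one of the following polygons:
\begin{itemize}
\item for $k=1$, a square, which has one handle;
\item for $k\geq3$, the rhombus with sides $1,1,-\zeta,-\zeta,-1,-1,\zeta,\zeta$, which has two;
\item for $k=2$, a triangle with each side cut into four equal parts, which has three.
\end{itemize}
Operation (T) and Proposition~\ref{prop:split} then give every type $\mu$.

Let $k=g=2$. Lemma~\ref{lem:twozeros}, for the torus and $N=1$, gives every type except $(4)$ and $(1,3)$. In genus two, a holomorphic quadratic differential is a quadratic form in two holomorphic $1$-forms, hence a product of two holomorphic $1$-forms. Its divisor is thus a sum of two fibres of the hyperelliptic map. These fibres are equal or disjoint, so no zero has order $3$. This excludes $(1,3)$, and Proposition~\ref{prop:split} then excludes $(4)$.

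Let $g=1$, so that $\xi=f\,dz^k$ for an elliptic function $f$. The type $(1,-1)$ would give $f$ degree one, which is impossible. For $\mu=\emptyset$ the function $f$ is constant, and $\xi$ is primitive exactly when $k=1$.

For any other $\mu$, put $\delta=\gcd(a_1,\dots,a_n)$ and choose a point $\tau$ of exact order $\delta$ on an elliptic curve $E$. The equation $\sum(a_j/\delta)z_j=\tau$ defines a translate of a connected subtorus of codimension one in $E^n$. It could lie in a diagonal $z_j=z_l$ only by being equal to it, which would force $\delta=1$ and $\mu=(1,-1)$. So the equation has a solution with distinct $z_j$. By Abel's theorem, $\sum a_jz_j$ is the divisor of a function $f$. If $f\,dz^k$ were an $e$th power with $e>1$, then $e$ would divide $\delta$, and Abel's theorem would give $(\delta/e)\tau=0$. This is false, so $f\,dz^k$ is primitive.
\end{proof}

\end{document}
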